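# A short proof of growth tightness for product actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cashen and Tao proved that a product of geometric actions of non-elementary groups with strongly contracting elements is growth tight for the $L^p$ metric, $1<p\le\infty$. We give a short proof from the definitions, including the case of one factor. Inserting a single element of a normal subgroup into a geodesic gains a factor $\sqrt r$ in the size of balls, and submultiplicativity turns this into an exponential gap. Products reduce to one factor by taking commutators. We also show that any product of growth tight geometric actions is growth tight for $p>1$, which answers the question that closes Cashen and Tao's paper.

## 1. Introduction

An action of a group $G$ is *geometric* if it is a properly discontinuous, cocompact, isometric action on a proper geodesic space $(X,d)$. Fix a basepoint $o$ and put
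$$|g|=d(o,go),\qquad B(r)=\{g\in G:|g|\le r\}.$$
Each $B(r)$ is finite. For $N\trianglelefteq G$, let $\beta_N(r)$ be the number of cosets of $N$ that meet $B(r)$. This is the size of the $r$-ball in $G/N$ for the quotient pseudo-metric. Put
$$\delta_{G/N}=\limsup_{r\to\infty}\frac{\log\beta_N(r)}{r},\qquad \delta_G=\delta_{G/\{1\}}.$$
The action is *growth tight* if $\delta_{G/N}<\delta_G$ for every infinite normal subgroup $N$. A group is *non-elementary* if it is neither finite nor virtually infinite cyclic.

We use the definition of contraction in [CT]. An element $h$ is *strongly contracting* if $j\mapsto h^jo$ is a quasi-geodesic and there is $C>0$ such that every geodesic segment $P$ with endpoints in $\langle h\rangle o$ admits a map $\pi\colon X\to P$ with these properties:

* **(C1)** $d(z,\pi z)\le C$ for all $z\in P$.
* **(C2)** If $d(\pi x,\pi y)>C$, then every geodesic from $x$ to $y$ passes within $C$ of both $\pi x$ and $\pi y$.

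The *$L^p$ product* of actions $G_i\curvearrowright X_i$, $1\le i\le n$, is the coordinatewise action of $\prod G_i$ on $\prod X_i$ with the $L^p$ metric. Thus $|(g_1,\dots,g_n)|=\|(|g_1|,\dots,|g_n|)\|_p$.

**Theorem 1** (Cashen–Tao [CT]). *For $1\le i\le n$, let $G_i$ be a non-elementary finitely generated group acting geometrically on $X_i$ with a strongly contracting element. Let $1\le p\le\infty$. The $L^p$ product of these actions is growth tight if and only if $p>1$ or $n=1$.*

### Previous proofs

Growth tightness was introduced by Grigorchuk and de la Harpe [GH], and proved for hyperbolic groups by Arzhantseva and Lysenok [AL]. The case $n=1$ of Theorem 1 is due to Arzhantseva, Cashen and Tao [ACT] and, independently, to Yang [Y1]; see also [Y2]. These proofs follow a strategy of Sambusetti [S]. They find a contracting element in $N$, show that shortest coset representatives avoid its long powers, and embed a free product of sets in $G$.

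Ding and Yang [DY1] gave a different proof for one factor. They insert elements of $N$ at arbitrary subsets of linearly many positions along a geodesic. They then use admissible paths to show that the exponentially many resulting elements are distinct. They also prove that, in the presence of a contracting element, purely exponential growth implies the weaker conclusion $\beta_N(r)=o(\#B(r))$. In [DY2] they prove growth tightness for every word metric on a finitely generated acylindrically hyperbolic group, using projection complexes. These works go beyond the case $n=1$ of Theorem 1 in directions that we do not pursue.

For $n>1$, the only proof I know is the one in [CT]. When $N$ has infinite projection to every factor, it constructs an element of $N$ that is strongly contracting in all coordinates at once. It then proves a growth gap for elements with no long *positively oriented* projection to an axis. It relies on the main theorem and several intermediate results of [ACT], on the Bestvina–Bromberg–Fujiwara quasi-tree, on results of Sisto, and on a growth criterion of Dal'Bo, Peigné, Picaud and Sambusetti.

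### What is new

We prove Theorem 1 without quoting any of these results. There are three steps.

1. **One insertion suffices** (§2). Suppose that $\#B(r)=O(e^{\delta_Gr})$ and that $N$ contains two elements with finite common centralizer. Then $\delta_{G/N}<\delta_G$. The proof uses no negative curvature.
2. **One ping-pong element gives both hypotheses** (§3). This element need not be contracting.
3. **Products reduce to one factor** (§4). An infinite normal subgroup of the product meets some factor in an infinite subgroup.

We never construct a contracting element, shorten a coset representative, or prove that a long concatenation of geodesics is a quasi-geodesic. Contraction enters only through one standard fellow-travelling lemma, which is proved in the appendix.

One further short lemma gives a result that, to my knowledge, is new. It answers the question at the end of [CT] affirmatively.

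**Theorem 2.** *Let $1<p\le\infty$. The $L^p$ product of finitely many geometric actions is growth tight if and only if each of the actions is growth tight.*

## 2. A counting criterion

Let $G$ act geometrically on $X$. Choose $\Delta>0$ such that every point of $X$ is within $\Delta$ of $Go$. Approximating points of a geodesic from $o$ to $go$ by orbit points gives two facts. First, for $0\le s\le |g|$ there is a factorization
$$g=uv,\qquad \big||u|-s\big|\le\Delta,\qquad |u|+|v|\le|g|+2\Delta. \tag{1}$$
Second, dividing the geodesic into $k$ equal pieces,
$$B(kr)\subseteq B(r+2\Delta)^k. \tag{2}$$
So $\beta_N(kr)\le\beta_N(r+2\Delta)^k$ for every normal subgroup $N$. Since $\beta_N$ is nondecreasing, letting $k\to\infty$ gives the usual Fekete bound
$$e^{r\delta_{G/N}}\le\beta_N(r+2\Delta)\qquad(r\ge0). \tag{3}$$
In particular all growth exponents are finite.

**Proposition 3.** *Let $G$ be an infinite group acting geometrically, with $\#B(r)=O(e^{\delta_Gr})$. Suppose that $N\trianglelefteq G$ contains elements $a,b$ whose common centralizer $Z$ in $G$ is finite. Then $\delta_{G/N}<\delta_G$.*

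*Proof.* Fix $r\ge2\Delta$ and $g\in B(r)$. Call a factorization $g=uv$ *short* if $|u|+|v|\le r+2\Delta$.

For every $s\in[0,r/4]$ there is a short factorization with $\big||u|-s\big|\le\Delta$. If $|g|\ge r/2$, this is (1). If $|g|<r/2$, take any $u$ with $\big||u|-s\big|\le\Delta$, which exists by (1) applied to a long element of $G$. Then $|u|+|u^{-1}g|\le2|u|+|g|\le r+2\Delta$. Each $u$ serves an interval of values of $s$ of length at most $2\Delta$, so $g$ has at least $r/(8\Delta)$ short factorizations.

Put $c=2\Delta+\max(|a|,|b|)$. A short factorization gives two elements
$$uav=(uau^{-1})g,\qquad ubv=(ubu^{-1})g$$
of $gN\cap B(r+c)$. As $g$ is fixed, this ordered pair determines the coset $uZ$. So there are at least $r/(8\Delta\,\#Z)$ different pairs, and hence
$$\#\big(gN\cap B(r+c)\big)\ge\varepsilon\sqrt r,\qquad\text{where }\varepsilon=(8\Delta\,\#Z)^{-1/2}.$$
Sum over the cosets that meet $B(r)$ and use (3):
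$$\varepsilon\sqrt r\,e^{(r-2\Delta)\delta_{G/N}}\le\varepsilon\sqrt r\,\beta_N(r)\le\#B(r+c)=O(e^{\delta_Gr}).$$
As $r\to\infty$, this forces $\delta_{G/N}<\delta_G$. ∎

Producing many elements of one coset by insertion is an idea from [DY1]. The simplification here is that, by (3), any unbounded gain is enough, and such a gain comes from algebra alone.

## 3. One factor

Let $G$ be non-elementary and act geometrically on $X$ with a strongly contracting element $h$. Let $N$ be an infinite normal subgroup. We verify the hypotheses of Proposition 3.

The group $H=\langle h\rangle$ acts freely on $X$, because every nonzero power of $h$ has unbounded orbits. By making a choice on one point of each $H$-orbit, we obtain a function $t\colon X\to\mathbb Z$ such that $h^{t(x)}o$ is a closest point of $Ho$ to $x$ and
$$t(hx)=t(x)+1.$$
Note that $t(o)=0$. Let $H[i,j]$ be the set of points $h^ko$ with $k$ between $i$ and $j$ inclusive. The following standard property is proved in the appendix.

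**Lemma 4.** *There is an integer $D\ge1$ such that, whenever $|t(x)-t(y)|\ge D$, every geodesic from $x$ to $y$ has a subsegment at Hausdorff distance at most $D$ from $H[t(x),t(y)]$.*

The next lemma supplies the ping-pong element. Its proof is a version of the familiar pigeonhole argument about the elementary closure of $h$; compare [Y2, Lemma 2.11].

**Lemma 5.** *There are $a\in N$ and an integer $K\ge0$ such that $\min(|t(x)|,|t(ax)|)\le K$ for all $x\in X$.*

*Proof.* Let $E$ be the set of $g\in G$ for which the function $x\mapsto\min(|t(x)|,|t(gx)|)$ is unbounded. We must show that $N\not\subseteq E$. We first show that $E$ is covered by finitely many left cosets of $H$.

Let $g\in E$. Take $x$ with $|t(x)|$ and $|t(gx)|$ both large, and let $\gamma$ be a geodesic from $go$ to $gx$. Apply Lemma 4 to $\gamma$ and to $g^{-1}\gamma$. This gives two subsegments of $\gamma$, at Hausdorff distance at most $D$ from $H[t(go),t(gx)]$ and from $gH[0,t(x)]$ respectively. Both come within $|g|+D$ of the initial point $go$, and both can be made arbitrarily long by the choice of $x$. So their intersection can be made arbitrarily long.

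Every point of this intersection is within $D$ of both $Ho$ and $gHo$. Hence there are infinitely many pairs $(i,j)$ with
$$h^{-j}gh^i\in B(2D).$$
Two distinct pairs $(i,j)$ and $(i',j')$ give the same element of this finite set. Then $h^{j-j'}g=gh^{i-i'}$, and $j\ne j'$ because $h$ has infinite order. So $h^{j-j'}gH=gH$, and $HgH$ is a finite union of left cosets of $H$. Moreover, $HgH$ is one of the finitely many double cosets that meet $B(2D)$. Thus $E$ is covered by finitely many left cosets of $H$.

Now suppose that $N\subseteq E$. Then $N\cap H$ has finite index in the infinite group $N$, so $h^l\in N$ for some $l>0$. Let $g\in G$ be arbitrary. Some positive power of $gh^lg^{-1}\in N$ lies in $H$, so $gh^ig^{-1}=h^j$ for some nonzero $i,j$. The points $x_k=h^{ik}o$ satisfy
$$t(x_k)=ik,\qquad t(gx_k)=t(h^{jk}go)=t(go)+jk,$$
so $g\in E$. Hence $E=G$ and $H$ has finite index in $G$. This contradicts the assumption that $G$ is non-elementary. ∎

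Fix such $a$ and $K$, and put
$$f=h^{2(K+D)},\qquad b=f^{-1}af\in N,\qquad R=K|h|+D.$$
Call $x\in X$ *low* if $|t(x)|\le K$, and *high* if $|t(x)|\ge K+D$. Lemma 5, the equivariance of $t$, and Lemma 4 give, respectively:

* **(L)** For every $x$, either $x$ or $ax$ is low. In particular $a$ sends high points to low points.
* **(H)** For every $x$, either $x$ or $fx$ is high.
* **(G)** Every geodesic between a low point and a high point passes within $R$ of $o$.

**Lemma 6.** *The common centralizer of $a$ and $b$ is finite.*

*Proof.* Let $g$ commute with $a$ and $b$. By (H), choose $\varphi\in\{1,f\}$ such that $x=\varphi go$ is high. Then $ax$ is low, so (G) gives $|\varphi g|=d(o,x)\le R+d(x,ax)$. Since $\varphi^{-1}a\varphi\in\{a,b\}$ commutes with $g$,
$$d(x,ax)=|g^{-1}\varphi^{-1}a\varphi g|\le\max(|a|,|b|).$$
Hence $|g|\le|f|+R+\max(|a|,|b|)$. ∎

The next estimate is due to Yang [Y2, Theorem B]. We use his approach through an extension lemma, which goes back to [AL]. Here the extension lemma is immediate from (L), (H) and (G).

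**Lemma 7.** $\#B(r)=O(e^{\delta_Gr})$.

*Proof.* We first check that $\delta_G>0$. By (L), the elements $fa$ and $f^{-1}a$ map the set of high points into its disjoint subsets $\{t\ge K+D\}$ and $\{t\le-K-D\}$. So the $2^k$ positive words of length $k$ in these two elements are distinct. They lie in $B(kc)$, where $c=|a|+|f|$. Hence $\delta_G>0$.

Let $S(r)=\{g: r-1<|g|\le r\}$ and let $r,s\ge0$. For each $(u,v)\in S(r)\times B(s)$, choose $\alpha\in\{1,a\}$ and $\varphi\in\{1,f\}$ such that $\alpha u^{-1}o$ is low and $\varphi vo$ is high. Put
$$w=u\alpha^{-1}\varphi v\in B(s+r+c).$$
The isometry $u\alpha^{-1}$ sends these two points to $o$ and $wo$. By (G), every geodesic from $o$ to $wo$ passes within $R$ of $u\alpha^{-1}o$, and hence within $R'=R+|a|$ of $uo$.

Suppose that $(u_1,v_1)$ and $(u_2,v_2)$ give the same $w$. Then $u_1o$ and $u_2o$ are within $R'$ of two points on one geodesic issuing from $o$. The distances of these two points from $o$ differ by at most $2R'+1$. So $|u_1^{-1}u_2|\le4R'+1$. Since $w,u,\alpha,\varphi$ determine $v$, the map $(u,v)\mapsto w$ is at most $M$-to-one, where $M=4\,\#B(4R'+1)$. Therefore
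$$\#S(r)\cdot\#B(s)\le M\cdot\#B(s+r+c).$$
Iterating from $s=0$ gives $(\#S(r)/M)^k\le\#B(k(r+c))$. Letting $k\to\infty$ gives $\#S(r)\le Me^{\delta_G(r+c)}$. Since $\delta_G>0$, summing over integer radii proves the lemma. ∎

**Corollary 8.** *The action of $G$ is growth tight, and the centre of $G$ is finite.*

*Proof.* Lemmas 6 and 7 and Proposition 3 give $\delta_{G/N}<\delta_G$. Lemma 6, applied with $N=G$, shows that the centre is finite. ∎

## 4. Products

Consider the $L^p$ product of geometric actions $G_i\curvearrowright X_i$. Let $G=\prod G_i$, regard each $G_i$ as a subgroup of $G$, and define $q$ by $1/p+1/q=1$. We need the following computation, which also appears in [CT].

**Lemma 9.** *Let $N=\prod N_i$ with $N_i\trianglelefteq G_i$. Put $\delta_i=\delta_{G_i/N_i}$ and $\delta=(\delta_1,\dots,\delta_n)$. Then $\delta_{G/N}=\|\delta\|_q$.*

*Proof.* The *box* $\{g:|g_i|\le r_i\text{ for all }i\}$ meets exactly $\prod\beta_{N_i}(r_i)$ cosets of $N$, where $\beta_{N_i}$ is computed in $G_i$. Take one constant $\Delta$ that works for all factors.

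Choose $\xi\in[0,\infty)^n$ with $\|\xi\|_p=1$ and $\sum\delta_i\xi_i=\|\delta\|_q$. The box with radii $r\xi_i+2\Delta$ lies in $B(r+2n\Delta)$. By (3), it meets at least $e^{r\|\delta\|_q}$ cosets. So $\delta_{G/N}\ge\|\delta\|_q$.

Conversely, given $\eta>0$, choose $A$ such that $\beta_{N_i}(s)\le Ae^{(\delta_i+\eta)s}$ for all $i$ and all $s\ge0$. Rounding each $|g_i|$ up to an integer covers $B(r)$ by at most $(r+2)^n$ boxes with $\|(r_i)_i\|_p\le r+n$. By Hölder's inequality,
$$\beta_N(r)\le(r+2)^nA^n\exp\big((r+n)\,\|(\delta_i+\eta)_i\|_q\big).$$
Let $r\to\infty$ and then $\eta\to0$. ∎

**Proposition 10.** *If $p>1$, each factor action is growth tight, and each $G_i$ has finite centre, then the $L^p$ product is growth tight.*

*Proof.* Let $N\trianglelefteq G$ be infinite. Its projection $Q$ to some factor $G_i$ is infinite. Put $L=N\cap G_i$, a normal subgroup of $G$. If $g\in N$ has $i$-th coordinate $x$, and $s\in G_i$, then
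$$xsx^{-1}s^{-1}=gsg^{-1}s^{-1}\in L.$$
Let $\Sigma$ be a finite generating set of $G_i$; one exists by (2). Consider the map
$$Q\to L^\Sigma,\qquad x\mapsto(xsx^{-1}s^{-1})_{s\in\Sigma}.$$
If $x$ and $y$ have the same image, then $y^{-1}x$ is central in $G_i$. So the map has finite fibres, and $L$ is infinite.

Hence $\delta_{G_i/L}<\delta_{G_i}$. Since $L\subseteq N$ and $q<\infty$, Lemma 9 gives
$$\delta_{G/N}\le\delta_{G/L}=\|(\delta_{G_1},\dots,\delta_{G_i/L},\dots,\delta_{G_n})\|_q<\|(\delta_{G_1},\dots,\delta_{G_n})\|_q=\delta_G.$$
∎

**Proof of Theorem 1.** If $n=1$, apply Corollary 8. If $p>1$, apply Corollary 8 and Proposition 10. If $p=1$ and $n>1$, choose $i$ with $\delta_{G_i}$ smallest. Then $G_i$ is an infinite normal subgroup of $G$, and Lemma 9 gives
$$\delta_{G/G_i}=\max_{j\ne i}\delta_{G_j}=\delta_G.$$
So in this case the action is not growth tight. ∎

## 5. The question of Cashen and Tao

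This section is not needed for Theorem 1. We show that the hypothesis on centres in Proposition 10 is automatic. A similar block decomposition was used by Zheng [Z, Lemma 3.1] to show that FC-central extensions preserve subexponential growth.

**Lemma 11.** *If $G$ acts geometrically and $Z$ is its centre, then $\delta_{G/Z}=\delta_G$. In particular, if the action is growth tight then $Z$ is finite.*

*Proof.* Fix $r>0$. Let $T$ be a set of representatives for the cosets of $Z$ that meet $B(r+2\Delta)$. Then $B(r+2\Delta)\subseteq TF$ for some finite $F\subseteq Z$. Since $F$ is central, (2) gives $B(kr)\subseteq T^kF^k$, and also $\#(F^k)\le(k+1)^{\#F}$. Thus
$$\#B(kr)\le\beta_Z(r+2\Delta)^k\,(k+1)^{\#F}.$$
Letting $k\to\infty$ gives $r\delta_G\le\log\beta_Z(r+2\Delta)$. Letting $r\to\infty$ gives $\delta_G\le\delta_{G/Z}$. The reverse inequality is trivial. ∎

**Proof of Theorem 2.** If every factor is growth tight, apply Lemma 11 and Proposition 10. Conversely, if $L\trianglelefteq G_i$ is infinite and $\delta_{G_i/L}=\delta_{G_i}$, then $\delta_{G/L}=\delta_G$ by Lemma 9. ∎

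## Appendix. Proof of Lemma 4

This is the standard Morse lemma argument. Let $P$ be a geodesic segment with a map $\pi$ satisfying (C1) and (C2). For $x\in X$ and $z\in P$,
$$d(x,\pi x)+d(\pi x,z)\le d(x,z)+4C. \tag{4}$$
Indeed, if $d(\pi x,\pi z)>C$, then a geodesic from $x$ to $z$ passes within $C$ of $\pi x$. Otherwise $d(\pi x,z)\le2C$. Either case gives (4).

For $\lambda\ge1$, a *$\lambda$-chain* is a sequence $z_0,\dots,z_k$ such that, for all $i,j$,
$$|i-j|/\lambda-\lambda\le d(z_i,z_j)\le\lambda|i-j|.$$

**Claim.** *A $\lambda$-chain joining the endpoints of $P$ is at Hausdorff distance at most $\mu(\lambda)$ from $P$, where $\mu(\lambda)$ depends only on $\lambda$ and $C$.*

Fix an integer $m\ge2C\lambda$ and put $\rho=C+\lambda m$. Call $z_i$ *far* if $d(z_i,P)>\rho$. If $z_i$ is far and $|i-j|\le m$, then a geodesic from $z_i$ to $z_j$ stays more than $C$ from $P$. So $d(\pi z_i,\pi z_j)\le C$ by (C2).

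Suppose that $z_i$ and $z_j$ are not far, that all terms between them are far, and that $\ell=j-i>m$. Cut $[i,j]$ into $\lceil\ell/m\rceil$ integer intervals of length at most $m$. Each has an endpoint that indexes a far term, so
$$d(\pi z_i,\pi z_j)\le C(\ell/m+1)\le\ell/(2\lambda)+C.$$
By (4), $z_i$ and $z_j$ are within $\rho+4C$ of their projections. Hence
$$\ell/\lambda-\lambda\le d(z_i,z_j)\le\ell/(2\lambda)+2\rho+9C,$$
which bounds $\ell$ in terms of $\lambda$ and $C$.

Since $z_0$ and $z_k$ are not far, every $z_i$ is therefore within some $\nu=\nu(\lambda,C)$ of a point $z_i'\in P$. Take $z_0'=z_0$ and $z_k'=z_k$. The points $z_i'$ run from one end of $P$ to the other in steps of length at most $2\nu+\lambda$. So every point of $P$ is within $3\nu+\lambda$ of the chain. This proves the claim.

Now choose $\lambda$ such that every $H[i,j]$, in its natural order, is a $\lambda$-chain, and put $\mu=\mu(\lambda)$. Given $x,y\in X$, let $P$ be a geodesic from $x'=h^{t(x)}o$ to $y'=h^{t(y)}o$, with its map $\pi$. By the claim, $P$ is at Hausdorff distance at most $\mu$ from $H[t(x),t(y)]$. As $x'$ is a closest point of $Ho$ to $x$, we get $d(x,x')\le d(x,\pi x)+\mu$. Then (4), with $z=x'$, gives $d(\pi x,x')\le\mu+4C$. Likewise $d(\pi y,y')\le\mu+4C$.

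If $|t(x)-t(y)|>\lambda(2\mu+9C+\lambda)$, then $d(x',y')>2\mu+9C$, so $d(\pi x,\pi y)>C$. By (C2), any geodesic from $x$ to $y$ then has a subsegment $\sigma$ whose endpoints $x''$ and $y''$ are within $\kappa=\mu+5C$ of $x'$ and $y'$ respectively.

List $x'$, then the points of $\sigma$ at distances $0,1,2,\dots$ from $x''$, and then $y'$. This is a $(2\kappa+3)$-chain joining the endpoints of $P$, and it is at Hausdorff distance at most $\kappa+1$ from $\sigma$. By the claim, the Hausdorff distance between $\sigma$ and $H[t(x),t(y)]$ is at most $\kappa+1+\mu(2\kappa+3)+\mu(\lambda)$. None of these constants depends on $x$ or $y$, so any sufficiently large integer $D$ works. ∎

## References

The references are for attribution and comparison. No result from them is assumed in the proofs.

[ACT] G. N. Arzhantseva, C. H. Cashen and J. Tao, *Growth tight actions*, Pacific J. Math. 278 (2015), 1–49.

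[AL] G. N. Arzhantseva and I. G. Lysenok, *Growth tightness for word hyperbolic groups*, Math. Z. 241 (2002), 597–611.

[CT] C. H. Cashen and J. Tao, *Growth tight actions of product groups*, Groups Geom. Dyn. 10 (2016), 753–770; arXiv:1404.4335.

[DY1] L. Ding and W. Yang, *Growth gaps for quotients by confined subgroups*, with an appendix by L. Ding and K. Liu, arXiv:2409.10268.

[DY2] L. Ding and W. Yang, *Growth gaps and exponential genericity in acylindrically hyperbolic groups*, arXiv:2607.25578.

[GH] R. Grigorchuk and P. de la Harpe, *On problems related to growth, entropy, and spectrum in group theory*, J. Dynam. Control Systems 3 (1997), 51–89.

[S] A. Sambusetti, *Growth tightness of free and amalgamated products*, Ann. Sci. École Norm. Sup. (4) 35 (2002), 477–488.

[Y1] W. Yang, *Growth tightness for groups with contracting elements*, Math. Proc. Cambridge Philos. Soc. 157 (2014), 297–319; arXiv:1301.5623.

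[Y2] W. Yang, *Statistically convex-cocompact actions of groups with contracting elements*, Int. Math. Res. Not. 2019, no. 23, 7259–7323; arXiv:1612.03648.

[Z] T. Zheng, *On FC-central extensions of groups of intermediate growth*, arXiv:2001.07814.
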